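# A short proof of the Kähler cut theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Guillemin and Lerman proved that the open part of a Kähler cut of $M$ is biholomorphic to an explicit open subset of $M$. We deduce this in two paragraphs from the definition of a Kähler quotient, using the map $(q,z)\mapsto z^{-1}q$. An elementary lemma on convex functions then gives their theorem on cuts by toric manifolds, without semistability theory and without their admissibility and properness hypotheses.

## 1. Statements and earlier work

Let $G=(S^1)^n\subset G^{\mathbb C}=(\mathbb C^*)^n$, and write $e^t=(e^{t_1},\dots,e^{t_n})$ for $t\in\mathbb R^n$. By a *Hamiltonian Kähler manifold* we mean a Kähler manifold with a holomorphic $G^{\mathbb C}$-action whose restriction to $G$ is Hamiltonian, together with a $G$-invariant moment map $\phi=(\phi_1,\dots,\phi_n)$. Signs are as in [BGL]: the gradient $v_j=\nabla\phi_j$ generates the action of $e^{t_j}$, and $Jv_j$ generates the $j$-th circle. No compactness or properness is assumed.

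The main theorem of [BGL] concerns Lerman's cut [Le]. Let $n=1$, let $(M,\phi)$ be a Hamiltonian Kähler manifold, and suppose that $S^1$ acts freely on $\phi^{-1}(\lambda)$. The cut is the Kähler quotient
$$M^\lambda=\{(q,z)\in M\times\mathbb C:\ \phi(q)+|z|^2=\lambda\}/S^1 .$$
Its open subset $\{z\ne0\}$ is identified with $M^\lambda_o=\{\phi<\lambda\}$ by $q\mapsto[q,\sqrt{\lambda-\phi(q)}\,]$.

**Theorem A** ([BGL, Theorem 2.1]). *The map*
$$g(q)=(\lambda-\phi(q))^{-1/2}\cdot q$$
*is a biholomorphism from $M^\lambda_o$, with the complex structure of $M^\lambda$, onto the open set $M^\#=\mathbb C^*\cdot M^\lambda_o$, with the complex structure of $M$.*

Call a Hamiltonian Kähler manifold *toric* if it is connected, has complex dimension $n$, and $G$ acts effectively.

**Theorem B.** *Let $(M,\phi)$ and $(X,\mu)$ be Hamiltonian Kähler manifolds, with $X$ toric, and let $\Delta^\circ$ be the interior of $\Delta=-\mu(X)$. Suppose that $G$ acts freely on the zero set of $\Phi(q,x)=\phi(q)+\mu(x)$. Then the open subset*
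$$\{[q,x]:\phi(q)\in\Delta^\circ\}$$
*of the cut $\Phi^{-1}(0)/G$ is biholomorphic to $G^{\mathbb C}\cdot\phi^{-1}(\Delta^\circ)\subset M$.*

This is [BGL, Theorem 5.8] with three hypotheses removed:

- $\Phi$ is *admissible*, meaning that each forward trajectory of $-\nabla|\Phi|^2$ stays in a compact set;
- the moment map of $X$ is proper as a map into a convex open set;
- that moment map has a Lagrangian section.

### Earlier proofs

The proof of Theorem A in [BGL] first finds the image of $g$ by a case analysis. It then pulls back the Kähler structure by the shear $(p,z)\mapsto(zp,z)$, forms a second Kähler quotient, and compares the two quotients through cross-sections. Finally it identifies the second one with a geometric invariant theory (GIT) quotient, referring to [BG]. The version for radial potentials [BGL, Theorem 3.2] takes a further three-case analysis. The toric version has a separate proof, based on the theory of analytic semistability of Kirwan and Sjamaar [Ki, Sj], which is where admissibility enters.

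Edidin and Graham [EG, Theorem 1] had proved an algebraic analogue of Theorem A by GIT, for quasiprojective varieties with linearized actions. Hausel [Ha, §3.3] had stated the Kähler result for proper moment maps bounded below. I know of no simpler published proof than that of [BGL] in the full generality of these theorems.

### What is new

We apply the map $(q,z)\mapsto z^{-1}q$ directly to the horizontal spaces that define the complex structure of the cut. This shows at once that it induces a local biholomorphism, and that each fibre is the solution set of a single equation. Theorem A then needs only the intermediate value theorem. There is no second quotient, no comparison with a GIT quotient, and no division into cases.

For tori, the same equation says that a convex function has a critical point. Minimizing that function replaces the semistability theory and removes the three hypotheses above.

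The ingredients have precedents. Our map is the first component of the inverse of the shear in [BGL], and the monotonicity we use appears in [BGL, §3]. Convex functions along orbits go back to Kempf and Ness [KN]. They are used in [BG, §10] and [BiG] to reprove Atiyah's convexity theorem for orbits [At]. Lemma 2 is an elementary instance of the principle of Brezis and Haraux [BH] on the range of a sum, and is proved here in full.

## 2. Proof of Theorem A

We recall the definition of the complex structure on a Kähler quotient [GS, HKLR]. Suppose $G$ acts freely on the zero set $Z$ of a moment map. At $y\in Z$, the $v_j$ span the normal space of $Z$, and the $Jv_j$ span the tangent space of the $G$-orbit. The horizontal space of $\pi:Z\to Z/G$ is therefore
$$\mathcal H_y=\big(T_y(G^{\mathbb C}\cdot y)\big)^\perp. \tag{1}$$
It is $J$-invariant, and $Z/G$ is given the complex structure for which the isomorphism $d\pi:\mathcal H_y\to T_{\pi(y)}(Z/G)$ is complex linear. (Defining the structure through $(G^{\mathbb C}\cdot Z)/G^{\mathbb C}$ gives the same one, since $\pi$ is then the restriction of a holomorphic map.)

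**Lemma 1.** *Let $(M,\phi)$ be a Hamiltonian Kähler manifold. Give $G^{\mathbb C}$, acting on itself, any Hamiltonian Kähler structure, with moment map $\mu$. Put*
$$Z=\{(q,z)\in M\times G^{\mathbb C}:\ \phi(q)+\mu(z)=0\}.$$
*Then $\bar P:Z/G\to M$, $[q,z]\mapsto z^{-1}q$, is a local biholomorphism. Its fibre over $p$ is in bijection with the set of solutions $t\in\mathbb R^n$ of*
$$\phi(e^tp)+\mu(e^t)=0. \tag{2}$$

*Proof.* The map $P(q,z)=z^{-1}q$ is a holomorphic submersion $M\times G^{\mathbb C}\to M$ whose fibres $\{(zp,z):z\in G^{\mathbb C}\}$ are the $G^{\mathbb C}$-orbits. By (1), $\mathcal H=(\ker dP)^\perp$. So $dP$ restricts to a complex linear isomorphism on each horizontal space, and $\bar P$ is a local biholomorphism. Each $G$-orbit in $P^{-1}(p)$ contains exactly one point of the form $(e^tp,e^t)$, and it lies in $Z$ exactly when (2) holds. ∎

*Proof of Theorem A.* Take $\mu(z)=|z|^2-\lambda$ on $\mathbb C^*$. Then $Z/G=M^\lambda_o$ and $\bar P=g$. The function $\phi(e^tp)$ is nondecreasing in $t$, because $e^tp$ is a gradient trajectory of $\phi$. Hence $\phi(e^tp)+e^{2t}$ increases strictly from $\inf_t\phi(e^tp)$ to $+\infty$. It takes the value $\lambda$ at most once, and does so exactly when $\inf_t\phi(e^tp)<\lambda$, that is, when $p\in M^\#$. By Lemma 1, $g$ is an injective local biholomorphism with image $M^\#$. ∎

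*Remark.* In [BGL, §2] the image is also written as $M^\lambda_o\cup\mathbb C^*\cdot\phi^{-1}(\lambda)$. This is the same set. An orbit that meets both $\{\phi<\lambda\}$ and $\{\phi\ge\lambda\}$ meets $\phi^{-1}(\lambda)$. Conversely, an orbit that meets $\phi^{-1}(\lambda)$ enters $\{\phi<\lambda\}$, because $\nabla\phi\neq0$ on that level.

## 3. Tori and arbitrary invariant metrics

For a smooth function $f$ on $\mathbb R^n$, write $R(f)=\nabla f(\mathbb R^n)$. The next lemma takes the place of the intermediate value theorem.

**Lemma 2.** *Let $f,k:\mathbb R^n\to\mathbb R$ be smooth, with $f$ convex and $k$ strictly convex. Then $\nabla(f+k)$ is injective and $R(f+k)=R(f)+R(k)$.*

*Proof.* Injectivity holds because $f+k$ is strictly convex, and the inclusion $\subset$ is clear. To show that $\nabla f(a)+\nabla k(b)\in R(f+k)$, subtract from $f$ and $k$ their tangent affine functions at $a$ and $b$ respectively. Now $f\ge0$, $k(b)=0$, and $k>0$ elsewhere, and we need a critical point of $f+k$.

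Let $\varepsilon>0$ be the minimum of $k$ on the unit sphere about $b$. Convexity gives $k(t)\ge\varepsilon|t-b|$ for $|t-b|\ge1$. So $f+k$ tends to $+\infty$ at infinity and attains a minimum. ∎

For any point $p$ of a Hamiltonian Kähler manifold,
$$\frac{\partial}{\partial t_i}\,\phi_j(e^tp)=\langle v_i,v_j\rangle(e^tp).$$
This Gram matrix is symmetric and positive semidefinite. Hence there is a smooth convex function $f_p$ on $\mathbb R^n$ with
$$\nabla f_p(t)=\phi(e^tp),\qquad R(f_p)=\phi(G^{\mathbb C}\cdot p). \tag{3}$$
Its Hessian is positive definite if the $v_j$ are linearly independent along the orbit.

**Proposition 3.** *The map $\bar P$ of Lemma 1 is a biholomorphism onto $G^{\mathbb C}\cdot\phi^{-1}\big(-\mu(G^{\mathbb C})\big)$.*

*Proof.* Applying (3) to the point $1\in G^{\mathbb C}$ gives $\mu(e^t)=\nabla k(t)$ with $k$ strictly convex. Equation (2) now reads $\nabla(f_p+k)(t)=0$. By Lemma 2 it has at most one solution, and it has one exactly when
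$$0\in\phi(G^{\mathbb C}\cdot p)+\mu(G^{\mathbb C}).$$
This says that the orbit of $p$ meets $\phi^{-1}(-\mu(G^{\mathbb C}))$. Now apply Lemma 1. ∎

For example, give $\mathbb C$ a Kähler form $\sqrt{-1}\,\partial\bar\partial F(|z|^2)$, with moment map $\mu(z)=|z|^2F'(|z|^2)-\lambda$. The function $sF'(s)$ increases strictly from $0$ to some $a\le\infty$, so $-\mu(\mathbb C^*)=(\lambda-a,\lambda)$. The part $\{z\neq0\}$ of the cut is therefore biholomorphic to $\mathbb C^*\cdot\{\lambda-a<\phi<\lambda\}$. This is the biholomorphism of [BGL, Theorem 3.2].

## 4. Proof of Theorem B

Theorem B is Proposition 3 applied to the open orbit of $X$. The description of that orbit is standard, and [BGL] uses it without a detailed proof. We include one to show that it needs no properness.

**Lemma 4.** *Let $(X,\mu)$ be toric, and let $D$ be the interior of $\mu(X)$. Then $\mu^{-1}(D)$ is a single free open $G^{\mathbb C}$-orbit, and the fibres of $\mu$ over $D$ are $G$-orbits.*

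*Proof.* We use two textbook facts. An effective action of a compact torus on a connected manifold is free at some point, by the principal orbit theorem [Br, IV.3]. The complement of a proper analytic subset of a connected complex manifold is connected and dense.

Choose $x\in X$ at which $G$ acts freely. Let $O\ni x$ be the set where $v_1,\dots,v_n$ are linearly independent. Since $\langle v_i,Jv_j\rangle=d\mu_i(Jv_j)=0$, independence over $\mathbb R$ and over $\mathbb C$ are equivalent. So $X\setminus O$ is the zero set of the holomorphic section $v_1\wedge\dots\wedge v_n$ of $\Lambda^n_{\mathbb C}TX$, and $O$ is connected and dense. The set $O$ is $G^{\mathbb C}$-invariant and all orbits in it are open. Hence $O=G^{\mathbb C}\cdot x$.

By (3), $\mu(ue^tx)=\nabla k(t)$ for $u\in G$, where $k$ has positive definite Hessian. Thus $\nabla k$ is a diffeomorphism onto the open set $C=\mu(O)$, and the fibres of $\mu|_O$ are $G$-orbits. If $ue^t$ fixes $x$, then $t=0$ and so $u=1$. The orbit is therefore free.

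Lemma 2, applied to $sk$ and $(1-s)k$ for $0<s<1$, gives $sC+(1-s)C=C$. So $C$ is open and convex, and hence is the interior of its closure. Since $C\subset\mu(X)\subset\overline C$, we get $C=D$.

Finally, suppose $\mu(y)\in D$, and write $y=\lim u_\ell e^{t_\ell}x$ with $u_\ell\in G$ and $t_\ell\in\mathbb R^n$. Then $t_\ell\to(\nabla k)^{-1}(\mu(y))$, and a subsequence of $(u_\ell)$ converges. Hence $y\in O$. ∎

*Proof of Theorem B.* We have $D=-\Delta^\circ$. On $\Phi^{-1}(0)$, the condition $\phi(q)\in\Delta^\circ$ says that the second coordinate lies in $\mu^{-1}(D)$. By Lemma 4, an orbit map identifies this set biholomorphically with $G^{\mathbb C}$, and then $-\mu(G^{\mathbb C})=\Delta^\circ$. Apply Proposition 3. ∎

### Comparison with the statement in [BGL, §5]

The moment map of $X$ is written there as $\Psi=-\mu$, and the form being reduced is $\omega_M-\omega_X$. For this form to be Kähler, $X$ must carry a complex structure compatible with $-\omega_X$. If one starts from a structure compatible with $\omega_X$, one conjugates it and lets $z\in G^{\mathbb C}$ act through $\bar z^{-1}$, which leaves the $G$-action unchanged. The $G^{\mathbb C}$-actions on $M$ and $X$ are presupposed there, as here.

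The open part of the cut is written there as $h(\phi^{-1}(\Delta^\circ))$, where $h(q)=[q,s(\phi(q))]$ for a section $s$ of $\Psi$. This equals the set in Theorem B, because the fibres of $\Psi$ over $\Delta^\circ$ are $G$-orbits.

Dropping admissibility does enlarge the scope of the theorem. Take $M=\mathbb C$ with the Fubini–Study form and $\phi(w)=|w|^2/(1+|w|^2)$, and take $X=\mathbb C$ with $\mu(z)=|z|^2-2$. The circle acts freely on $\Phi^{-1}(0)$, but the trajectory of $-\nabla|\Phi|^2$ from $(1,0)$ escapes to infinity. Products of this example give non-admissible cuts in every rank, and Theorem B applies to all of them.
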